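\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{A Proof of the MMSE Conjecture for Light-Tailed Discrete or Symmetric Inputs\\ and for Generic Bounded Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical information theoretic proofs of the entropy power inequality describe a random variable by a single curve: its entropy, Fisher information or minimum mean-square error (MMSE) in Gaussian noise, as a function of the noise level. Guo, Wu, Shamai and Verd\'u conjectured that this curve determines the distribution up to translation and reflection. Earlier positive results impose infinitely many conditions on the cumulants. We prove the conjecture in the class of discrete inputs and in the class of symmetric inputs, assuming only that $\E\exp|X|^p<\infty$ for some $p>1$. This covers all finite constellations. We also show that a generic bounded input is determined by its MMSE among all bounded inputs. The proofs rest on an exact identity between the complex zeros of the output densities, which we extract from the low-SNR expansion of the MMSE.
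\end{abstract}

\section{Introduction}

Let $X$ be a real random variable of finite variance and let $Z\sim\mathcal N(0,1)$ be independent of $X$. The minimum mean-square error (MMSE) at signal-to-noise ratio (SNR) $s\geq0$ is
\begin{equation}
\mmse_X(s)=\E\bigl\{(X-\E\{X|\sqrt s\,X+Z\})^2\bigr\}.
\end{equation}
Knowing this function amounts to knowing the Fisher information $J$, or the differential entropy $h$, of every Gaussian perturbation of $X$. Indeed, with $t=1/s$ one has~\cite{GSV},~\cite{Rioul}
\begin{align}
J(X+\sqrt t\,Z)&=s-s^2\,\mmse_X(s),\label{J}\\
h(X+\sqrt t\,Z)&=\tfrac12\log(2\pi et)+\tfrac12\int_0^{s}\mmse_X(r)\,dr.\label{h}
\end{align}

This curve underlies the proofs of the entropy power inequality by Stam~\cite{Stam} and by Verd\'u and Guo~\cite{VG}. Rioul~\cite{Rioul} showed that these two proofs are dual to each other. He gave a third one based on $I(X+\sqrt t\,Z;Z)$, which differs from~\eqref{h} by the constant $h(X)$.

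How much of $X$ does the curve retain? Call $X$ and $Y$ \emph{congruent} if $Y$ has the law of $X+c$ or of $-X+c$ for some real $c$. Congruent inputs have the same MMSE. The \emph{MMSE conjecture} of Guo, Wu, Shamai and Verd\'u~\cite{GWSV} asserts the converse. It is one of the conjectures on entropy along the heat flow surveyed by Ledoux~\cite{LedouxReview}; those on the signs of the derivatives were recently disproved by Gu and Sellke~\cite{GS}.

Earlier positive results use the Taylor coefficients at $s=0$ one at a time. Ledoux~\cite{Ledoux} showed that each coefficient determines the square of a new cumulant from the preceding ones. This proves the conjecture within the class of moment-determinate laws with nonnegative cumulants. Mansanarez, Poly and Swan~\cite{MPS} resolved the signs for symmetric moment-determinate inputs whose cumulants satisfy an infinite list of sign or nonvanishing conditions. Their criteria allow heavier tails than ours. They reach almost every symmetric finite constellation, but are not known to apply to every symmetric ternary input, and they do not concern asymmetric inputs.

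We use the whole Taylor series at once. Write $O(s^\infty)$ for a quantity that is $O(|s|^n)$ for every $n$. Our hypothesis is
\begin{equation}\label{low}
\mmse_X(s)-\mmse_Y(s)=O(s^\infty),\qquad s\downarrow0,
\end{equation}
which is weaker than equality of the two curves. Call $X$ \emph{light-tailed} if $\E\exp|X|^p<\infty$ for some $p>1$. Bounded and sub-Gaussian variables are light-tailed.

\begin{theorem}\label{disc}
Two light-tailed discrete random variables that satisfy~\eqref{low} are congruent. Moreover, if $X$ is light-tailed and discrete with finite entropy, for instance a finite constellation, then every light-tailed $Y$ with $\mmse_Y=\mmse_X$ is congruent to $X$.
\end{theorem}

\begin{theorem}\label{sym}
Two light-tailed symmetric random variables that satisfy~\eqref{low} are congruent.
\end{theorem}

The third result requires neither discreteness nor symmetry. It is stated in terms of
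\begin{equation}\label{M}
M_X(u,s)=\E\exp\bigl(uX-sX^2/2\bigr).
\end{equation}

\begin{theorem}\label{bdd}
Let $X$ be bounded, and assume that
\begin{enumerate}
\item[(i)] for every $s\in\C$, all zeros of $M_X(\cdot,s)$ have order at most two;
\item[(ii)] either $X$ is symmetric, or $M_X(u,0)$ and $M_X(-u,0)$ have no common zero.
\end{enumerate}
Then every bounded $Y$ satisfying~\eqref{low} is congruent to $X$.
\end{theorem}

Both assumptions bear on $X$ alone, and they hold generically.

\begin{corollary}\label{gen}
The following laws are determined by their MMSE, up to congruence, among all bounded inputs:
\begin{enumerate}
\item[(a)] $(1-\lambda)\mu+\lambda\delta_{x}$, for any compactly supported law $\mu$, any $x\in\R$, and all but countably many $\lambda\in(0,1)$;
\item[(b)] all members of a dense $G_\delta$ subset of the probability densities on $[-1,1]$, with the $L^1$ metric.
\end{enumerate}
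\end{corollary}

By~\eqref{J} and~\eqref{h}, the same inputs are determined by their Fisher information or entropy power along the heat flow.

The method exploits the singularity of the MMSE at $s=0$. The closest work in this respect is that of Zhang~\cite{Zhang}, who characterizes Gaussian inputs by analyticity at that point. We also borrow two classical ideas: the Borel transform of a divergent series~\cite{Balser}, and the splitting of a multiple zero of a solution of the heat equation along Hermite roots (see, e.g.,~\cite{Polymath}).

Section~\ref{revisit} turns~\eqref{low} into an exact identity between complex zeros and studies this identity locally. Section~\ref{proofs} proves the three theorems and the corollary, and indicates which cases are not covered.

\section{The low-SNR expansion revisited}\label{revisit}

From now on $X$ and $Y$ are light-tailed and satisfy~\eqref{low}. In particular they have the same variance, $\mmse_X(0)$.

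The function $f=M_X$ is entire in $u$, holomorphic in $s$ for $\Re s>0$, and smooth up to $\Re s=0$. The function $f(\cdot,0)$ has finite order. If $X$ is bounded, $f$ is entire in both variables and of exponential type in $u$. With primes denoting derivatives in $u$,
\begin{equation}\label{heat}
\partial_sf=-\tfrac12f''.
\end{equation}
This equation is preserved by the maps
\begin{equation}
(\tau_bf)(u,s)=e^{bu-sb^2/2}f(u-sb,s),\qquad b\in\C.
\end{equation}
They form a group, and $\tau_bM_X=M_{X+b}$ for real $b$. By a \emph{solution} we mean a finite linear combination of functions of the form $\tau_bM_X$. We shall repeatedly use the following remark: if $M_X(u,0)=ce^{bu}M_Y(u,0)$, then $c=1$, $b$ is real, and $X$ has the law of $Y+b$.

For $s\neq0$, define the \emph{weight} of a zero $z$ of $f(\cdot,s)$ by
\begin{equation}
W_f(z,s)=e^{-z^2/2s}f'(z,s).
\end{equation}
A direct computation shows that $\tau_b$ moves the zero to $z+sb$ and leaves its weight unchanged. Finally, set
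$$
(f_1,f_2,f_3,f_4)=(M_X,M_{-X},M_Y,M_{-Y}),
$$
with signs $\eps_1=\eps_2=1$ and $\eps_3=\eps_4=-1$.

\subsection{A residue identity}

\begin{theorem}[Residue identity]\label{res}
Let $D\subset\C$ be an open disc, and suppose that no $f_i$ vanishes on $\partial D\times\{\Re s\geq0,\ |s|\leq s_1\}$. Then for $\Re s>0$ and $|s|<s_1$,
\begin{equation}\label{resid}
\sum_{i=1}^4\eps_i\sum_{z\in D:\,f_i(z,s)=0}W_{f_i}(z,s)=0.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $F=\sum_i\eps_i\bigl(f_i''-(f_i')^2/f_i\bigr)$, an even function of $u$. Let $\Omega$ be the plane with the zeros of the four functions $f_i(\cdot,0)$ removed; it contains $0$. The coefficients $F_n=\partial_s^nF(\cdot,0)/n!$ are holomorphic in $\Omega$. Near the origin write $F_n(u)=\sum_jF_{n,j}u^{2j}$.

\emph{1) The hypothesis.} Let $\gamma_s$ be the $\mathcal N(0,s)$ density. The observation $U=sX+\sqrt s\,Z$ has density $\gamma_sf_1$, and the conditional variance of $X$ given $U=u$ is $(\log f_1)''$. Hence
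\begin{equation}\label{intF}
2\bigl(\mmse_X(s)-\mmse_Y(s)\bigr)=\int_\R\gamma_s(u)F(u,s)\,du.
\end{equation}
On the real line $0\leq f_1''-(f_1')^2/f_1\leq f_1''$. The contribution of this term from $|u|>1$ is therefore at most $\E\{X^2;|U|>1\}=O(s^\infty)$, and the other three terms are similar. We apply Taylor's formula on $|u|\leq1$ and use $\int u^{2j}\gamma_s=(2j-1)!!\,s^j$. Then~\eqref{low} becomes
\begin{equation}\label{coef}
\sum_{n+j=N}(2j-1)!!\,F_{n,j}=0\qquad(N\geq0).
\end{equation}

\emph{2) Derivative bounds.} Consider a compact subset of $\C\times\{\Re s\geq0\}$ on which no $f_i$ vanishes. We claim that for every $\delta>0$ there is $C$ such that, on this set,
\begin{equation}\label{gev}
|\partial_s^nF|/n!\leq C\delta^nn!\qquad(n\geq0).
\end{equation}
Such a bound holds for $f_i,f_i',f_i''$, because $|x|^{2n}\leq(n!)^2(4/c^2)^ne^{c|x|}$ for every $c>0$. It is preserved by products, since $k!(n-k)!\leq n!$. It is also preserved by reciprocals. To see this, expand the reciprocal of the Taylor series as a geometric series. There are at most $2^n$ decompositions $n=n_1+\dots+n_j$ into positive integers, and each satisfies $n_1!\cdots n_j!\leq n!/j!$. The $n$th coefficient of the reciprocal is thus at most a constant times $\sum_j(C^j/j!)(2\delta)^nn!$. This proves~\eqref{gev}.

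\emph{3) A Borel transform.} For $n\geq-1$ define
\begin{equation}
\Phi_n(u)=\sum_{k\geq0}\frac1{k!}\int_0^u\Bigl(\frac{u^2-v^2}2\Bigr)^kF_{n+1+k}(v)\,dv
\end{equation}
along paths in $\Omega$. If $|u^2-v^2|\leq2B$ on the path and $\delta B<1$, then by~\eqref{gev} the series is dominated by a constant times
$$
\sum_k\frac{B^k}{k!}\delta^{n+1+k}(n+1+k)!=\frac{\delta^{n+1}(n+1)!}{(1-\delta B)^{n+2}}.
$$
So $\Phi_n$ is holomorphic on the universal cover of $\Omega$. On compact sets, $\Phi_n$ and $\Phi_n'$ are $O(\delta^nn!)$ for every $\delta>0$. Differentiation gives
\begin{equation}\label{rec}
\Phi_{n-1}'=F_n+u\Phi_n\qquad(n\geq0).
\end{equation}
By induction on $k$,
$$
\frac1{k!}\int_0^u\Bigl(\frac{u^2-v^2}2\Bigr)^kv^{2j}dv=\frac{(2j-1)!!\;u^{2k+2j+1}}{(2k+2j+1)!!}.
$$
Thus~\eqref{coef} says that all Taylor coefficients of $\Phi_{-1}$ at $0$ vanish. Hence $\Phi_{-1}\equiv0$, and by~\eqref{rec} every $\Phi_n$ is single-valued in $\Omega$.

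\emph{4) Conclusion.} Put $S_N=\sum_{n=0}^Ns^n\Phi_n$. By~\eqref{rec},
$$
s\bigl(e^{-u^2/2s}S_N\bigr)'=e^{-u^2/2s}\Bigl(\sum_{n=0}^Ns^nF_n+s^{N+1}\Phi_N'\Bigr),
$$
and the left side integrates to zero over $\partial D$. Let $G(s)=\oint_{\partial D}e^{-u^2/2s}F\,du$. Bounding the Taylor remainder of $F$ by~\eqref{gev}, we obtain for all $N$ and $\delta$
$$
|G(s)|\leq C_\delta\,e^{B/|s|}(\delta|s|)^NN!,
$$
where $B$ depends only on $D$. The choice $N=\lfloor1/(\delta|s|)\rfloor$ with $\delta$ small gives $|G(s)|\leq Ce^{-1/|s|}$.

The function $G(1/t)$ is therefore holomorphic and $O(e^{-|t|})$ in the half-plane $\Re t\geq2/s_1$. A bounded holomorphic function in a half-plane whose boundary logarithmic integral diverges is zero. So $G\equiv0$. Finally, $(f_i')^2/f_i$ has residue $f_i'(z,s)$ at a simple zero $z$ and is regular at a multiple one. The residue theorem gives~\eqref{resid}.
\end{IEEEproof}

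\subsection{Interpretation}

The zeros of $f_1(\cdot,s)$ are the complex zeros of the output density $p=\gamma_sf_1$. Up to the factor $\sqrt{2\pi s}$, their weights are the residues of the Fisher information integrand $(p')^2/p$. The MMSE therefore determines these residues, with one ambiguity: the integral~\eqref{intF} cannot distinguish $u$ from $-u$. This is why $-X$ and $-Y$ appear in~\eqref{resid}. A priori each zero could be reflected separately, as in phase retrieval, or could cancel against an opposite zero. The remaining work consists in excluding these possibilities.

\subsection{Local form of the zeros}

Let $\He_n$ be the monic Hermite polynomials orthogonal for $\mathcal N(0,1)$. Their roots are real and simple, and those of consecutive polynomials strictly interlace. We have $\He_{n+1}(x)=x\He_n(x)-\He_n'(x)$, and at a root $\xi$ of $\He_m$,
\begin{equation}\label{herm}
\He_m''(\xi)=\xi\He_m'(\xi)=-\He_{m+2}(\xi).
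\end{equation}
We shall also use a theorem of Schur~\cite{Schur}: $\He_n$ for even $n>2$, and $\He_n(x)/x$ for odd $n>1$, are irreducible over $\mathbb Q$. Together with interlacing, it implies that \emph{distinct Hermite polynomials have no common nonzero root}.

Let $f$ be a solution, and let $s_0=0$, or let $s_0$ be arbitrary if $f$ is entire. Suppose that $f(a+y,s_0)=\sum_{n\geq m}c_ny^n$, with $m\geq1$ and $c_m\neq0$. Write $s=s_0+\zeta^2$. Taylor's formula and~\eqref{heat} give the asymptotic expansion
\begin{equation}\label{exp}
f(a+\zeta\eta,s)\sim\sum_{n\geq m}c_n\zeta^n\He_n(\eta)\qquad(\zeta\to0).
\end{equation}
It is locally uniform in $\eta\in\C$, so it can be differentiated in $\eta$. By Rouch\'e's theorem, the $m$ zeros of $f(\cdot,s)$ near $a$ are simple for small $\zeta\neq0$. There is one for each root $\xi$ of $\He_m$, which we call the \emph{$\xi$-branch}. It satisfies
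\begin{equation}\label{branch}
\begin{aligned}
z(s)&=a+\xi\zeta+O(\zeta^2),\\
f'(z(s),s)&=c_m\zeta^{m-1}\bigl(\He_m'(\xi)+O(\zeta)\bigr).
\end{aligned}
\end{equation}
The next lemma is an immediate consequence.

\begin{lemma}\label{cauchy}
Suppose that a solution $f$ has zeros $z(s)\to a$ as $s\to0$ along a ray, with $f'(z(s),s)=O(s^\infty)$. Then $f(\cdot,0)\equiv0$.
\end{lemma}

\begin{lemma}\label{weight}
Let $f(a+y,0)=y^m\exp\sum_{j\geq0}\kappa_jy^j/j!$. The weight of the $\xi$-branch is
\begin{equation}\label{W}
e^{\kappa_0-a\kappa_1-\xi^2/2}\,\He_m'(\xi)\,s^{\frac{m-1}2}e^{-\frac{a^2}{2s}-\frac{a\xi}{\sqrt s}}\bigl(1+r(s)\bigr),
\end{equation}
where $r(s)=-\frac12a\xi\kappa_2\sqrt s+O(s)$. If $m=1$, then
$r(s)=\frac12(a\kappa_3-3\kappa_2)s+O(s^{3/2})$.
\end{lemma}

\begin{IEEEproof}
Applying $\tau_{-\kappa_1}$ preserves the weights and turns $f(a+y,0)$ into
$$
e^{\kappa_0-a\kappa_1}y^m\bigl(1+\kappa_2y^2/2+\kappa_3y^3/6+O(y^4)\bigr).
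$$
By~\eqref{exp} and~\eqref{herm}, the zero $z=a+\sqrt s\,\eta$ then has $\eta=\xi+\frac12\xi\kappa_2s+O(s^{3/2})$. The relative error in the second line of~\eqref{branch} is now $O(s)$. Substituting in $z^2/2s=a^2/2s+a\eta/\sqrt s+\eta^2/2$ gives~\eqref{W}.

For $m=1$ we have $\xi=0$, $\He_3'(0)=-3$ and $\He_4(0)=3$. Hence $\eta=-\frac12\kappa_3s^{3/2}+O(s^2)$, and the slope has the correction factor $1-\frac32\kappa_2s+O(s^{3/2})$.
\end{IEEEproof}

We can now isolate the dominant terms of~\eqref{resid}. Let $m_i$ be the order of vanishing of $f_i(\cdot,0)$ at a point $a$. Suppose that $m=\max_im_i\geq1$, so that $a\neq0$, and put $I=\{i:m_i=m\}$.

Choose a narrow closed sector $S$ in $\Re s>0$, away from the real axis, on which $\Re(a/\sqrt s)\neq0$. Let $\xi$ be the largest or the smallest root of $\He_m$, whichever satisfies $\Re(a\xi/\sqrt s)\leq0$ on $S$. For $i\in I$, let $z_i(s)$ be the $\xi$-branch of $f_i$ and $W_i$ its weight. By~\eqref{W} and interlacing, all other weights near $a$ are smaller than these by a factor $O(e^{-c/\sqrt{|s|}})$. Theorem~\ref{res}, applied to a small disc around $a$, gives for any $j\in I$
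\begin{equation}\label{dom}
\sum_{i\in I}\eps_iW_i=O(s^\infty)\,W_j\qquad(s\to0,\ s\in S).
\end{equation}

\subsection{Rigidity at a multiple zero}

The weight of a single branch issuing from a multiple zero determines the whole solution.

\begin{lemma}\label{rigid}
Let the solutions $f$ and $g$ have zeros of the same order $m\geq2$ at $(a,s_0)$ and $(a',s_0)$, with $a=a'\neq0$ if $s_0=0$. Let $\xi\neq0$ be a root of $\He_m$. Suppose that the weights of the two $\xi$-branches have ratio $1+O(\zeta^\infty)$ as $\zeta\to0$ along a ray. Then $f(\cdot,s_0)=(\tau_bg)(\cdot,s_0)$ for some $b\in\C$.
\end{lemma}

\begin{IEEEproof}
Using the maps $\tau_b$, arrange that $a=a'$ if $s_0\neq0$, and that $\kappa_1=0$ for both functions if $s_0=0$. By~\eqref{branch} or~\eqref{W}, the two leading coefficients $c_m$ are then equal. We normalize them to $1$.

Suppose that the two functions differ at $s_0$, say
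$$
(f-g)(a+y,s_0)=d\,y^{m+k}+O(y^{m+k+1}),\qquad d\neq0.
$$
Here $k\geq1$, and $k\geq2$ if $s_0=0$. Denote the two branches by $z_f$ and $z_g$. From~\eqref{exp},
\begin{align*}
z_f-z_g&=-d\,\zeta^{k+1}\frac{\He_{m+k}(\xi)}{\He_m'(\xi)}+O(\zeta^{k+2}),\\
\frac{f'(z_f,s)}{g'(z_g,s)}&=1-d\,\zeta^k\frac{\He_{m+k+1}(\xi)}{\He_m'(\xi)}+O(\zeta^{k+1}).
\end{align*}
In the second line we used that, by~\eqref{herm}, the expression $\He_{m+k}'-\He_{m+k}\He_m''/\He_m'$ equals $-\He_{m+k+1}$ at $\xi$.

If $s_0\neq0$, the ratio of the two factors $e^{-z^2/2s}$ is $1+O(\zeta^{k+1})$. The hypothesis then forces $\He_{m+k+1}(\xi)=0$. If $s_0=0$, that ratio is
$$
1+a\,d\,\zeta^{k-1}\He_{m+k}(\xi)/\He_m'(\xi)+O(\zeta^k),
$$
and the hypothesis forces $\He_{m+k}(\xi)=0$. Both conclusions contradict Schur's theorem.
\end{IEEEproof}

\section{Proofs of the uniqueness theorems}\label{proofs}

\subsection{The discrete case}

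Let $X$ and $Y$ be discrete. The idea is that every configuration of zeros then recurs at arbitrarily large heights, where the factor $e^{-z^2/2s}$ magnifies any difference between the branches.

By Dirichlet's simultaneous approximation theorem and a diagonal argument, there are $T_n\to\infty$ such that $e^{\mathrm iT_nx}\to1$ for every atom $x$ of $X$ or $Y$. By dominated convergence,
\begin{equation}\label{recur}
f_i(u\pm\mathrm iT_n,s)\to f_i(u,s)
\end{equation}
uniformly on compact subsets of $\C\times\{\Re s\geq0\}$.

Suppose first that the four functions $f_i(\cdot,0)$ have the same zeros with the same orders. By Hadamard's theorem, $f_1(\cdot,0)=e^Pf_3(\cdot,0)$ for a polynomial $P$. By~\eqref{recur}, $P'(\mathrm iT_n)\to P'(0)$. Hence $P$ is affine, and $X$ and $Y$ are congruent.

Otherwise, choose $a$ at which the orders $m_i$ are not all equal, and adopt the notation of~\eqref{dom}. Then $|I|\leq3$. Let $D$ be a small disc around $a$. By~\eqref{recur}, Theorem~\ref{res} applies to $D\pm\mathrm iT_n$ for all large $n$, with a radius $s_1$ independent of $n$.

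Fix a small $s\in S$. The zeros of $f_i(\cdot,s)$ in $D+\mathrm iT_n$ have the form $z+\mathrm iT_n+o(1)$, where $z$ runs over its zeros in $D$. Their slopes tend to $f_i'(z,s)\neq0$. After division by the common factor $e^{T_n^2/2s}$, their weights have modulus
$$
\exp\bigl(T_n\Im(z/s)+o(T_n)\bigr).
$$
The signed sum of these weights is zero, so no single term can dominate. Thus the maximum of $\Im(z/s)$, taken over all pairs $(i,z)$ with $z\in D$ and $f_i(z,s)=0$, is attained at least twice. Using $-T_n$, the same holds for the minimum.

On a $\xi'$-branch, $\Im(z/s)=\Im(a/s)+\xi'\Im(s^{-1/2})+O(1)$. Since $\xi$ is an extreme root, the values on the branches $z_i$, $i\in I$, lie all above or all below the other values. For each small $s\in S$, two of them must therefore coincide. So for some $i\neq j$ in $I$, the harmonic function $\Im((z_i-z_j)/s)$ vanishes identically. This means that $z_i=z_j+sb$ for a real constant $b$. The solution
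$$
g=\eps_if_i+\eps_j\tau_bf_j
$$
vanishes along $z_i$, with weight $\eps_iW_i+\eps_jW_j$. There are three cases.

\emph{1) $|I|=2$.} By~\eqref{dom} and Lemma~\ref{cauchy}, $g(\cdot,0)\equiv0$. At $u=0$ this gives $\eps_i=-\eps_j$. So one of $f_i,f_j$ comes from $X$ and the other from $Y$, and $X$ and $Y$ are congruent.

\emph{2) $I=\{i,j,k\}$ and $m=1$.} There are only three pairs. Since both the maximum and the minimum are attained twice, all three values of $\Im(z/s)$ agree. Hence also $z_i=z_k+sb'$ for a constant $b'$. By~\eqref{dom} and Lemma~\ref{cauchy}, $g+\eps_k\tau_{b'}f_k$ vanishes at $s=0$. Its value at the origin is the odd number $\eps_i+\eps_j+\eps_k$, a contradiction.

\emph{3) $I=\{i,j,k\}$ and $m\geq2$.} By~\eqref{dom}, the weight of $g$ along $z_i$ is $-\eps_kW_k(1+O(s^\infty))$. In particular $|g'(z_i,s)|$ has exact order $|s|^{(m-1)/2}$. By~\eqref{heat} and~\eqref{branch}, $g(\cdot,0)$ has a zero of order exactly $m$ at $a$, and $z_i$ is its $\xi$-branch. Lemma~\ref{rigid} shows that $g+\eps_k\tau_{b'}f_k$ vanishes at $s=0$ for some $b'$. This gives the same contradiction.

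The first assertion of Theorem~\ref{disc} is proved. For the second, equality of the MMSE curves and~\eqref{h} give $I(Y;Y+\sqrt t\,Z)\leq H(X)$ for all $t>0$. Let $t\to0$. By lower semicontinuity of mutual information, $I(Y;Y)\leq H(X)<\infty$. So $Y$ is discrete and the first assertion applies.\hfill\IEEEQED

\subsection{The symmetric case}

Center $X$ and $Y$, so that $f_1=f_2$ and $f_3=f_4$. Then~\eqref{dom} rules out $I=\{1,2\}$ and $I=\{3,4\}$. Hence $f_1(\cdot,0)$ and $f_3(\cdot,0)$ have the same zeros with the same orders, and
$$
f_1(\cdot,0)=e^Pf_3(\cdot,0)
$$
for an even polynomial $P$ with $P(0)=0$. Moreover $P''(0)=\Var(X)-\Var(Y)=0$. Suppose that $P\not\equiv0$. Its degree $d$ is then even and at least $4$.

At each zero $a$, \eqref{dom} reads $W_1/W_3=1+O(s^\infty)$. The coefficients $\kappa_j$ of $f_1$ and $f_3$ differ by $P^{(j)}(a)$. Lemma~\ref{weight} therefore gives $P''(a)=0$ if the zero is multiple, and
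$$
aP'''(a)-3P''(a)=0
$$
if it is simple. The polynomial $uP'''-3P''$ is not zero, since its leading coefficient is $d(d-1)(d-5)$ times that of $P$. So there are only finitely many zeros.

By Marcinkiewicz's theorem~\cite[Sec.~7.3]{Lukacs}, an entire characteristic function of finite order with finitely many zeros has order at most $2$. This applies to both $X$ and $Y$, so $d\leq2$, a contradiction. Thus $P\equiv0$, which proves Theorem~\ref{sym}.\hfill\IEEEQED

\subsection{Motion of the zeros for a bounded input}

For bounded inputs we may follow a zero through all complex values of $s$, until it collides with another one and Lemma~\ref{rigid} becomes available. The next lemma deals with the two other possibilities, escape to infinity and absence of collisions.

\begin{lemma}\label{motion}
Let $f=M_X$ with $X$ bounded.
\begin{enumerate}
\item[(a)] A zero of $f(\cdot,s)$ that varies continuously as $s$ tends to $s_0\in\C$ along a segment has a finite limit.
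\item[(b)] If $z(s)$ is entire and $f(z(s),s)\equiv0$, then $z$ is affine.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Fix $s_0$, and let $a_k$ be the zeros of $f(\cdot,s_0)$, repeated according to order. This function is nonzero and of exponential type, so it has $O(r)$ zeros in $|u|\leq r$. At a point $u$ that is not a zero, put
$$
\beta(u)=\frac{f'(u,s_0)}{f(u,s_0)},\qquad Q(u)=\sum_k\frac1{|u-a_k|^2}.
$$
We claim that, for an absolute constant $c>0$,
\begin{equation}\label{tube}
f(u+v+\beta\sigma,s_0+\sigma)\neq0\quad\text{if }Q\,(|v|^2+|\sigma|)\leq c.
\end{equation}

Indeed, Hadamard's theorem gives $f(u+v,s_0)=f(u,s_0)e^{\beta v}N(v)$, where $N$ is a canonical product of genus one. Since $|(1-w)e^w|\leq e^{|w|^2/2}$, we have $|N(v)|\leq e^{Q|v|^2/2}$. Since $N(0)=1$, Schwarz's lemma then gives
$$
|N(v)-1|\leq3\sqrt Q\,|v|\,e^{Q|v|^2/2}.
$$
The solution of~\eqref{heat} with initial value $N$ is $\E N(v+\mathrm i\sqrt\sigma\,Z)$. By the invariance of~\eqref{heat} under $\tau_\beta$, the value in~\eqref{tube} equals
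$$
f(u,s_0)\,e^{\beta v+\sigma\beta^2/2}\;\E N(v+\mathrm i\sqrt\sigma\,Z).
$$
The expectation is $1+O(\sqrt c)$, which proves the claim.

(a) Remove from $[L,2L]$ the $\delta$-neighborhoods of the numbers $|a_k|$. For a small fixed $\delta$ and large $L$, at least half of the length remains. The integral of $\sum_k(r-|a_k|)^{-2}$ over the remaining set is $O(L)$. Hence there are arbitrarily large circles $|u|=r$ on which $Q\leq C$, with $C$ independent of $r$.

On these circles $\beta=O(\sqrt r)$. Indeed, in the logarithmic derivative of the Hadamard product, the terms $1/(u-a_k)$ with $|a_k|\leq2r$ contribute $O(\sqrt{rQ})$ by the Cauchy--Schwarz inequality. All other terms contribute $O(\log r)$.

For $|\sigma|\leq c/C$, the closed curve $\{u+\beta(u)\sigma:|u|=r\}$ therefore lies in the annulus of radii $r/2$ and $2r$. By~\eqref{tube} it contains no zero of $f(\cdot,s_0+\sigma)$. Its winding number around a continuously moving zero is thus constant. So a zero of modulus less than $r/2$ cannot reach modulus $2r$ while $|\sigma|\leq c/C$. The moving zero is therefore bounded. Its limit set is a connected subset of the discrete set $\{a_k\}$, hence a single point.

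(b) Average $Q$ over the annulus $r<|u|<2r$, with the unit discs around the $a_k$ removed. For large $r$ this yields a point $u$ of the annulus with $Q(u)=O(r^{-1}\log r)$. By~\eqref{tube}, the function
$$
\varphi(\sigma)=z(s_0+\sigma)-u-\beta(u)\sigma
$$
has modulus at least $1$ on a disc of radius $\rho\geq c'r/\log r$. On this disc $\log\varphi$ has nonnegative real part, and $\log|\varphi(0)|=O(\log r)$. Carath\'eodory's inequality gives $(\log\varphi)^{(j)}(0)=O(\rho^{-j}\log r)$ for $j=1,2$. Consequently
$$
\frac{d^2z}{ds^2}(s_0)=\frac{d^2\varphi}{d\sigma^2}(0)=O\Bigl(\frac{r\log^2r}{\rho^2}\Bigr),
$$
which tends to $0$ as $r\to\infty$. Since $s_0$ was arbitrary, $z$ is affine.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{bdd}}

We may assume that $X$ and $Y$ are not constant. Center each of them if it is symmetric.

We first choose a point $a$. If $Y$ is symmetric, then $f_3=f_4$, and we let $a$ be any zero of $f_3(\cdot,0)$; one exists by Hadamard's theorem. If $Y$ is not symmetric, then $f_3(\cdot,0)/f_4(\cdot,0)$ is not an exponential. So the orders $m_3$ and $m_4$ differ at some $a$. Replacing $a$ by $-a$ if necessary, we have $m_3>m_4$. In both cases let $\xi$ be the largest root of $\He_{m_3}$.

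The $f_i$ are now entire. By the implicit function theorem, the weight of a $\xi'$-branch at $a$ is $e^{-a^2/2s-a\xi'/\sqrt s}$ times a function of $\sqrt s$ that is holomorphic at $0$. Distinct values of $\xi'$ give distinct exponential orders along a ray on which $\Re(a/\sqrt s)\neq0$. Hence~\eqref{resid} splits into one exact identity for each $\xi'$.

In the identity for $\xi$, the contribution of $Y$ is once or twice the weight of one branch of $f_3$, so it is not zero. By (ii), the contribution of $X$ is then once or twice the weight of one branch of some $f\in\{f_1,f_2\}$. We obtain
\begin{equation}\label{two}
W_f(z(s),s)=W_g(\tilde z(s),s),
\end{equation}
where $g$ is a nonzero constant multiple of $f_3$, and $z,\tilde z$ are the $\xi$-branches of $f,g$. By~\eqref{W}, the two zeros at $(a,0)$ have the same order. If this order is at least two, then $\xi\neq0$, and Lemma~\ref{rigid} shows that $X$ and $Y$ are congruent.

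Otherwise $z$ and $\tilde z$ are holomorphic near $s=0$. Let $|s|<R$ be the largest disc on which both extend as simple zeros. Identity~\eqref{two} persists there.

If $R=\infty$, both branches are affine by Lemma~\ref{motion}(b), and so $z=\tilde z+sb$ for some $b$. By~\eqref{two}, $f-\tau_bg$ vanishes along $z$ together with its derivative. Lemma~\ref{cauchy} gives $f=\tau_bg$ at $s=0$, and congruence follows.

If $R<\infty$, both branches have radial limits at every boundary point, by Lemma~\ref{motion}(a). If all these limits were simple zeros, the implicit function theorem would extend both branches to a larger disc. So one of the two limits is a multiple zero at some $s_0$ with $|s_0|=R$.

Since $s_0\neq0$, \eqref{two} and~\eqref{branch} show that the two limits have the same order. By (i) this order is two, so each branch corresponds to one of the roots $\pm1$ of $\He_2$. If these roots differ, replace $g(u,s)$ by $-g(-u,s)$ and $\tilde z$ by $-\tilde z$. This preserves the weight and changes the sign of the root.

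Lemma~\ref{rigid} now gives $f=\tau_bg$ at $s_0$. By~\eqref{heat}, all derivatives in $s$ agree at $s_0$ as well, so the two entire functions are equal. Since $g$ is a multiple of $f_3$ or $f_4$, setting $s=0$ shows that $X$ and $Y$ are congruent.\hfill\IEEEQED

As an example, let $X$ be uniform on $[-1,1]$. Integration gives $uM_X-sM_X'=e^{-s/2}\sinh u$. A triple zero of $M_X(\cdot,s)$ would be a double zero of $\sinh$, so (i) holds. Exponential tilting translates the variable $u$ and moves the zeros of $M_X(\cdot,0)$ into an open half-plane bounded by the imaginary axis. Theorem~\ref{bdd} thus applies to the uniform law and to all truncated exponential laws.

\subsection{Proof of Corollary~\ref{gen}}

(a) We may take $x=0$. Let $M$ be the function~\eqref{M} associated with $\mu$. The mixture has the function $(1-\lambda)M+\lambda$.

At a zero of order at least three, $M'=M''=0$, and hence $\partial_sM=0$ by~\eqref{heat}. So $-\lambda/(1-\lambda)$ is a critical value of the entire function $M$ on $\C^2$. There are only countably many critical values, since $M$ is constant on each irreducible component of its critical set. Thus (i) holds for all but countably many $\lambda$.

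If $\mu$ is symmetric about $0$, so is the mixture. If not, the equation $M(u,0)=M(-u,0)$ has countably many roots, and each gives a common zero for at most one $\lambda$. Thus (ii) also holds for all but countably many $\lambda$.

(b) Let $\mathcal O_n$ be the set of laws on $[-1,1]$ that satisfy (i) and the second alternative of (ii) on the compact set $|u|,|s|\leq n$. This set is weakly open. Given a density, choose $x\in(-1,1)$ that is not a center of symmetry. By the proof of (a), the mixture with $\delta_x$ lies in $\mathcal O_n$ for arbitrarily small $\lambda$. It stays in $\mathcal O_n$ when the atom is spread over a sufficiently short interval. Hence the densities in $\mathcal O_n$ form an open dense set for the $L^1$ metric. Baire's theorem and Theorem~\ref{bdd} complete the proof.\hfill\IEEEQED

These results do not prove the conjecture for arbitrary inputs. The residue identity uses the finiteness of all exponential moments, and we make no claim about heavier tails. Among bounded inputs, two obstacles remain when (i) or (ii) fails. At a collision of high order, the two branches in~\eqref{two} might follow different Hermite roots. In the presence of opposite zeros, \eqref{two} might be replaced by a relation among three weights. For discrete inputs, recurrence avoids the first obstacle and excludes the second. We do not know how to do this for every bounded input.

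\end{document}
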